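\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rank}{rank}
\newcommand\KK{\mathbb K}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cP{\mathcal P}
\newcommand\eps{\varepsilon}

\begin{document}

\title{A near-linear Gap Theorem\\ for lacunary polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a nonzero polynomial $\sum_{j=1}^k a_jX^{\alpha_j}Y^{\beta_j}(1+X+Y)^{\gamma_j}$, with $\alpha_1\le\dots\le\alpha_k$, has valuation at most $\max_j(\alpha_j+(k+1-j)k^{o(1)})$ in $X$. The characteristic is zero or larger than the degrees of the terms. The bound of Chattopadhyay, Grenet, Koiran, Portier and Strozecki is quadratic in $k$, and our exponent $1$ is optimal. The same estimate holds with a fourth affine form in general position, and for $m+c$ such forms in $m\ge2c$ variables when $c$ is fixed. It yields a Gap Theorem that cuts a trivariate lacunary polynomial into pieces of degree $k^{1+o(1)}$, instead of $O(k^2)$, while preserving its linear factors with four terms.
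\end{abstract}

\section{Introduction}

A polynomial
\[\sum_{j=1}^k a_jX_1^{\alpha_{1,j}}\cdots X_n^{\alpha_{n,j}}\]
is said to be \emph{lacunary} when it is given by its $k$ coefficients and by its exponents written in binary. Its degree may then be exponential in its size. Over a number field, its factors of small degree can nevertheless be found in polynomial time, by work of Cucker, Koiran and Smale~\cite{CKS99}, Lenstra~\cite{Len99}, and Kaltofen and Koiran~\cite{KK05,KK06}. These algorithms use a \emph{Gap Theorem}: the polynomial can be cut at a wide gap between its exponents without losing the factors one is looking for. The required width determines the degree of the pieces that remain to be factored.

Chattopadhyay, Grenet, Koiran, Portier and Strozecki~\cite{CGKPS13} found a Gap Theorem in which this width does not depend on the coefficients. Write $\val(P)$ for the largest $v$ such that $X^v$ divides $P$. Their main estimate is
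\begin{equation}\label{eq:old}
\val\Bigl(\sum_{j=1}^k a_jX^{\alpha_j}(1+X)^{\beta_j}\Bigr)\le\max_j\left(\alpha_j+\binom{k+1-j}{2}\right)
\end{equation}
for a nonzero sum with $\alpha_1\le\dots\le\alpha_k$, in characteristic zero or larger than the degrees of the terms. They also allow powers of further linear polynomials, at the price of a constant factor in front of the binomial coefficient. The method was extended to several variables in~\cite{CGKPS21} and to factors of bounded degree by Grenet~\cite{Gre16}. The gaps in these papers are all quadratic in $k$. Whether a linear bound holds was asked in~\cite{CGKPS13}.

Linear bounds of a related kind are known when one can count sign changes. Consider identities in characteristic zero between $k$ products of powers of $X_1,\dots,X_m$ and $1+X_1+\dots+X_m$, with no common factor and no vanishing subsum. Lebl and Peters~\cite{LP11}, building on D'Angelo, Kos and Riehl~\cite{DKR03}, showed that their degree is $O(k)$; see also~\cite{LP12} and Avenda\~no's bound on real roots~\cite{Ave09}. These arguments need an ordered field. They do not apply in positive characteristic. Nor do they cover $m+2$ or more forms, which in general cannot be made real by a change of coordinates. To our knowledge, the quadratic bound on the valuation was the best available in both situations.

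We show that in two or more variables the quadratic term can be replaced by $k^{1+o(1)}$ in both situations. Theorem~\ref{thm:val} treats up to four affine forms in two variables, and Theorem~\ref{thm:general} treats $m+c$ forms in $m\ge2c$ variables. The forms are only required to be in general position, which is an explicit condition of linear independence. The exponent of $k$ is optimal by Proposition~\ref{prop:lower}. We fall short of a linear bound by a factor $\exp(O(\sqrt{\log k\log\log k}))$, and we do not improve~\eqref{eq:old} for polynomials in a single variable.

The proof has two parts. The first takes place in one variable. We group the terms into blocks of near-linear width, and we prove that arbitrary subspaces of the spans of the blocks are almost in direct sum. This uses the Wronskian inequality of~\cite{CGKPS13}, in the form due to Voloch~\cite{Vol85} and Brownawell and Masser~\cite{BM86}. We use it to bound how many valuations can be large, rather than how large one valuation can be. One step borrows the maximal destabilizing subspace from the theory of filtered vector spaces~\cite{FW94}.

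The second part uses the extra variable. After a substitution, every term becomes a symmetric matrix of rank one. A single cancellation between the blocks then forces many linear relations in one variable, more than the first part permits. The substitution expresses a plane as the Hadamard square of a line, a construction studied by Bocci, Carlini and Kileel~\cite{BCK16}. Orthogonality arguments of a similar nature are used for proper maps between balls, where Chen, Gao, Yin and Yuan~\cite{CGYY26} bound the degree of a rational map from dimension $n\ge3$ to dimension $N$ by $O_n(N^{n/(n-1)})$.

\section{Bound on the valuation}\label{sec:val}

Let $\KK$ be a field. Valuations do not change under field extensions, so in the proofs we take $\KK$ algebraically closed. For $s\ge3$ put
\[\Gamma_s(k)=\exp\bigl(C_s\sqrt{L\ln L}\bigr),\qquad L=2+\ln k,\]
where $C_s>0$ is a computable constant fixed in the proof of Theorem~\ref{thm:sym}. The function $\Gamma_s$ is increasing, and $\Gamma_s(k)=k^{o(1)}$. We write $\Gamma=\Gamma_5$.

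\begin{theorem}\label{thm:val}
Let $\ell_1=X,\ell_2,\ell_3,\ell_4\in\KK[X,Y]$ have degree one, and suppose that any three of $1,\ell_1,\dots,\ell_4$ are linearly independent. Let
\[P=\sum_{j=1}^k a_jX^{\alpha_j}\ell_2^{\beta_j}\ell_3^{\gamma_j}\ell_4^{\kappa_j},\qquad\alpha_1\le\dots\le\alpha_k.\]
Suppose that the characteristic of $\KK$ is zero or larger than $D=\max_j(\alpha_j+\beta_j+\gamma_j+\kappa_j)$. If $P\ne0$, then
\[\val(P)\le\max_j\bigl(\alpha_j+(k+1-j)\Gamma(k)\bigr).\]
\end{theorem}

The hypothesis on the forms holds for $X$, $Y$, $1+X+Y$ and $1+uX+vY$ whenever $u,v\notin\{0,1\}$ and $u\ne v$. The case of three forms is included: add a general fourth form and take $\kappa_j=0$.

We deduce Theorem~\ref{thm:val} from a statement in separated variables.

\begin{theorem}\label{thm:sym}
Let $p_1,\dots,p_s\in\KK$ be distinct, with $s\ge3$. For $1\le j\le k$, let $f_j=\prod_{i=1}^s(Z-p_i)^{\alpha_{i,j}}$ have degree $D$, where $\alpha_{1,1}\le\dots\le\alpha_{1,k}$. Suppose that the characteristic of $\KK$ is zero or larger than $D$. If
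\[T=\sum_{j=1}^k a_jf_j(Z_1)f_j(Z_2)\]
is nonzero and divisible by $(Z_1-p_1)^v$, then $v\le\max_j(\alpha_{1,j}+(k+1-j)\Gamma_s(k))$.
\end{theorem}

We keep the notation and hypotheses on $p_i$, $f_j$ and $D$ until this theorem is proved. Let $\cP$ be the space of polynomials in $Z$ of degree at most $D$, and let $\nu_i(f)$ be the order of $f$ at $p_i$. For $c\in\mathbb R^s$, let $\cP(c)$ be the subspace of those $f$ with $\nu_i(f)\ge c_i$ for all $i$.

\begin{definition}
On the nonzero elements of a subspace $U\subseteq\cP$, the function $\nu_i$ takes exactly $\dim U$ distinct values. Let $\nu_i(U)$ be their sum. The \emph{excess} of $U$ is
\[e(U)=\sum_{i=1}^s\nu_i(U)-D\dim U.\]
\end{definition}

The next lemma is classical. It is the only step of this section that uses the hypothesis on the characteristic.

\begin{lemma}\label{lem:wronskian}
Let $U\subseteq\cP$ have dimension $u$.
\begin{enumerate}
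\item[(i)] We have $e(U)\le(s-2)\binom u2$.
\item[(ii)] If $f\in\cP\setminus U$, then $\nu_i(U+\KK f)-\nu_i(U)\ge\nu_i(f)$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Wronskian of a basis of $U$ depends on the basis only through a nonzero constant. Take a monic basis with degrees $d_1<\dots<d_u\le D$. Its Wronskian has degree $\sum_td_t-\binom u2\le uD-2\binom u2$, with leading coefficient $\prod_{t<t'}(d_{t'}-d_t)\ne0$. A basis with distinct orders at $p_i$ shows that the Wronskian has order at least $\nu_i(U)-\binom u2$ there. Summing over $i$ gives (i).

For (ii), take an element of $f+U$ of largest order at $p_i$. No element of $U$ has this order, since we could otherwise increase it by a subtraction. It is therefore the one new value taken by $\nu_i$ on $U+\KK f$, and it is at least $\nu_i(f)$.
\end{proof}

\begin{definition}
A \emph{block} is a nonempty set $B\subseteq\{1,\dots,k\}$, together with a subspace $W_B$ of the span of the $f_j$ with $j\in B$. Its \emph{corner} $c_B$ and its \emph{width} $h_B$ are given by
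\[c_{B,i}=\min_{j\in B}\alpha_{i,j},\qquad h_B=D-\sum_{i=1}^sc_{B,i}.\]
For a family $\cF$ of disjoint blocks, let $k(\cF)=\sum_{B\in\cF}|B|$, and let $h(\cF)$ be the width of their union. Put
\[W_\cF=\sum_{B\in\cF}W_B,\qquad\rho(\cF)=\sum_{B\in\cF}\dim W_B,\qquad\df(\cF)=\rho(\cF)-\dim W_\cF.\]
We call $\df(\cF)$ the \emph{defect} of $\cF$.
\end{definition}

The width is the degree of the polynomials of the block once their greatest common divisor has been removed. Note that $W_B\subseteq\cP(c_B)$ and $\rho(\cF)\le k(\cF)$. For every $B\in\cF$,
\begin{equation}\label{eq:width}
h(\cF)=h_B+\sum_{i=1}^s\Bigl(c_{B,i}-\min_{A\in\cF}c_{A,i}\Bigr).
\end{equation}
If $\cF$ is the disjoint union of $\cG$ and $\cG'$, then
\begin{equation}\label{eq:defect}
\df(\cF)=\df(\cG)+\df(\cG')+\dim(W_\cG\cap W_{\cG'}).
\end{equation}

We first show that only a small part of $W_\cF$ can reach orders far beyond those of the blocks.

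\begin{lemma}\label{lem:count}
Let $c\in\mathbb R^s$ and $\eta>0$, and put $d_B=\sum_i\max(c_i-c_{B,i},0)$. Suppose that every $B\in\cF$ satisfies
\[h_B+s\sum_{A\in\cF,\ d_A\le d_B}|A|\ \le\ \eta\,d_B.\]
Then $\dim(W_\cF\cap\cP(c))\le\eta\,\rho(\cF)$.
\end{lemma}

\begin{proof}
The hypothesis implies $d_B>0$. Choose a basis $g_1,\dots,g_u$ of $W_\cF$ with $g_t\in W_{B(t)}$ and $d_{B(1)}\le\dots\le d_{B(u)}$. Let $U_t$ be the span of $g_1,\dots,g_t$, and put
\[x_t=\sum_{i=1}^s\bigl(\nu_i(U_t)-\nu_i(U_{t-1})-c_{B(t),i}\bigr)=e(U_t)-e(U_{t-1})+h_{B(t)}.\]
By Lemma~\ref{lem:wronskian}(ii), each summand is nonnegative.

For exactly $\dim(W_\cF\cap\cP(c))$ indices $t$, the set $U_t\setminus U_{t-1}$ meets $\cP(c)$. For these indices the same lemma also gives $\nu_i(U_t)-\nu_i(U_{t-1})\ge c_i$ for all $i$, so that $x_t\ge d_{B(t)}$. Hence
\[\dim(W_\cF\cap\cP(c))\le\sum_{t=1}^u\frac{x_t}{d_{B(t)}}.\]

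Let $y_t=h_{B(t)}+(s-2)(t-1)$. By Lemma~\ref{lem:wronskian}(i), we have $x_1+\dots+x_t\le y_1+\dots+y_t$ for all $t$. The weights $1/d_{B(t)}$ are positive and nonincreasing, so summation by parts gives $\sum_tx_t/d_{B(t)}\le\sum_ty_t/d_{B(t)}$. Finally, $g_1,\dots,g_t$ come from blocks $A$ with $d_A\le d_{B(t)}$, whose total cardinality is therefore at least $t$. By hypothesis $y_t\le\eta\,d_{B(t)}$, and the sum is at most $\eta u$.
\end{proof}

We now fix parameters $0<\eps\le1/2$ and $0<\delta\le1$, and put
\[\theta=\eps^2(\delta\eps^3)^{1/\delta},\qquad M=\theta^{-2},\qquad\Lambda(x)=Mx^{1+\delta}.\]
Thus $\theta<\eps^2$ and $M\ge\eps^{-4}$. Convexity gives
\begin{align}
\Lambda(x+y)-\Lambda(x)&\ge(1+\delta)Mx^\delta y&&(x,y>0),\label{eq:convex1}\\
\Lambda(x+y)-\Lambda(x)-\Lambda(y)&\ge\delta Mx^\delta y&&(x\ge y>0).\label{eq:convex2}
\end{align}

\begin{definition}
A family $\cF$ of disjoint blocks is \emph{separated} if $h_B\le\Lambda(|B|)$ for every $B\in\cF$, while $h(\cG)>\Lambda(k(\cG))$ for every subfamily $\cG$ with at least two blocks.
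\end{definition}

Separation depends only on the exponents, and it passes to subfamilies. The following approximate Gap Theorem is the core of the paper. It is essential that the error is proportional to $\rho(\cF)$, which can be much smaller than the number of terms.

\begin{proposition}\label{prop:defect}
Every separated family satisfies
\[\df(\cF)\le7s^2\eps\log_2(2s^2k^4)\,\rho(\cF).\]
\end{proposition}

We prove it by repeatedly halving the width. In the next two lemmas, $\cF$ is a separated family with at least two blocks. We write $r=h(\cF)$ and $\rho=\rho(\cF)$, and we define $w$ by $\Lambda(w)=r$. By separation,
\begin{equation}\label{eq:sizes}
\rho\le k(\cF)<w\le r/M.
\end{equation}
The first lemma lets us remove the largest blocks at little cost.

\begin{lemma}\label{lem:large}
If $B\in\cF$ and $|B|\ge\eps^2w$, then
\[\dim(W_B\cap W_{\cF\setminus\{B\}})\le s(s+2)\eps^3\rho.\]
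\end{lemma}

\begin{proof}
Let $\mathcal S$ be the family of the blocks $A\in\cF$ with $|A|\le\theta w$, and let $V=W_{\mathcal S}$. Note that $B\notin\mathcal S$.

\smallskip\noindent\emph{Step 1: $V$ has a small intersection with $W_B$.}
We apply Lemma~\ref{lem:count} to $\mathcal S$ with $c=c_B$. Fix $A\in\mathcal S$ and let $\cG=\{A'\in\mathcal S:d_{A'}\le d_A\}$. By~\eqref{eq:width}, separation and~\eqref{eq:convex1},
\[h_B+s\,d_A\ge h(\cG\cup\{B\})>\Lambda(|B|+k(\cG))\ge h_B+M|B|^\delta k(\cG).\]
In particular $d_A>0$. Since $h_A\le M|A|^\delta k(\cG)$, we obtain
\[\frac{h_A+s\,k(\cG)}{d_A}\le s\left(\Bigl(\frac{|A|}{|B|}\Bigr)^\delta+\frac sM\right)\le s\left(\Bigl(\frac{\theta}{\eps^2}\Bigr)^\delta+\frac sM\right)\le s(s+1)\eps^3.\]
Therefore $\dim(V\cap W_B)\le s(s+1)\eps^3\rho$.

\smallskip\noindent\emph{Step 2: a slight enlargement of $V$.}
Put $N=\delta\eps^{2\delta}\theta r=\eps^{-3}\theta^{1+\delta}r$. Among the subspaces $U$ with $V\subseteq U\subseteq W_\cF$, choose one that maximizes $e(U)-N\dim U$. This quantity takes finitely many values, so a maximum exists.

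The blocks of $\mathcal S$ have width at most $\Lambda(\theta w)=\theta^{1+\delta}r$. Applying Lemma~\ref{lem:wronskian}(ii) along a basis of $V$ taken from these blocks gives $e(V)\ge-\theta^{1+\delta}r\rho$. On the other hand, Lemma~\ref{lem:wronskian}(i) and~\eqref{eq:sizes} give $e(U)\le\frac s2\rho^2\le\frac s2\theta^2r\rho$. By the choice of $U$,
\[\dim(U/V)\le\frac{e(U)-e(V)}{N}\le s\eps^3\rho.\]

\smallskip\noindent\emph{Step 3: $W_B\cap W_{\cF\setminus\{B\}}\subseteq U$.}
Suppose that $g_B$ lies in this intersection but not in $U$. Since $V\subseteq U$, there is a relation
\[\sum_{A\in\cG}g_A\in U,\qquad g_A\in W_A,\qquad B\in\cG\subseteq\cF\setminus\mathcal S.\]
Keeping $g_B$ fixed, take such a relation with the least number $n$ of terms. Then $n\ge2$, and the $g_A$ with $A\ne B$ are independent modulo $U$. Let $U'$ be spanned by $U$ and the $g_A$. Any $n-1$ of the $g_A$ form a basis of $U'/U$.

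For each $i$, leave out a block with the smallest $c_{A,i}$ and apply Lemma~\ref{lem:wronskian}(ii) to the others. This gives
\[\nu_i(U')-\nu_i(U)\ge\sum_{A\in\cG}c_{A,i}-\min_{A\in\cG}c_{A,i}.\]
We sum over $i$, subtract $(n-1)D$, and use separation:
\[e(U')-e(U)\ge h(\cG)-\sum_{A\in\cG}h_A>\Lambda(k(\cG))-\sum_{A\in\cG}\Lambda(|A|).\]
Now add the blocks of $\cG$ one by one, in order of decreasing cardinality. At each of the $n-1$ additions, \eqref{eq:convex2} applies with $x\ge|B|\ge\eps^2w$ and $y>\theta w$. The right-hand side is thus at least
\[(n-1)\,\delta M(\eps^2w)^\delta\theta w=(n-1)N.\]
Hence $e(U')-N\dim U'>e(U)-N\dim U$, contrary to the choice of $U$.

\smallskip
By Step~3, the dimension to be bounded is at most $\dim(W_B\cap U)\le\dim(W_B\cap V)+\dim(U/V)$. Steps~1 and~2 complete the proof.
\end{proof}

\begin{lemma}\label{lem:halve}
There are disjoint subfamilies $\cF_1,\dots,\cF_q$ of $\cF$, each of width at most $r/2$, such that
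\[\df(\cF)\le\sum_{t=1}^q\df(\cF_t)+7s^2\eps\rho.\]
\end{lemma}

\begin{proof}
At most $\eps^{-2}$ blocks satisfy $|B|\ge\eps^2w$. By~\eqref{eq:defect} and Lemma~\ref{lem:large}, removing them one at a time lowers the defect by at most $s(s+2)\eps\rho$ in total. Each remaining block has width at most $\Lambda(\eps^2w)\le\eps^2r$. Moreover $k(\cF)\le\eps^2r$ by~\eqref{eq:sizes}.

We explain how to cut a family $\cG$ of remaining blocks along one coordinate $i$. Let $\lambda=r/(4s)$ and $\tau\in[0,\lambda)$. Discard the blocks with $t-\eps r\le c_{B,i}<t$ for some $t\in\tau+\lambda\mathbb Z$. For uniformly random $\tau$, a given block is discarded with probability at most $4s\eps$. Discarding $B$ lowers the defect by at most $\dim W_B$. So for some $\tau$ the defect drops by at most $4s\eps\rho(\cG)$.

The other blocks fall into the families
\[\cG_t=\{B\in\cG:t-\lambda\le c_{B,i}<t-\eps r\},\qquad t\in\tau+\lambda\mathbb Z.\]
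Fix $t$, and let $c$ have $i$-th coordinate $t$ and all other coordinates zero. Then $W_{\cG_{t'}}\subseteq\cP(c)$ for $t'>t$, while $d_B>\eps r$ for $B\in\cG_t$. Lemma~\ref{lem:count} applies to $\cG_t$ with $\eta=(s+1)\eps$, and gives
\[\dim\Bigl(W_{\cG_t}\cap\sum_{t'>t}W_{\cG_{t'}}\Bigr)\le(s+1)\eps\rho(\cG_t).\]
By~\eqref{eq:defect}, we get $\df(\cG)\le\sum_t\df(\cG_t)+(5s+1)\eps\rho(\cG)$.

Cut along the first coordinate, then cut each resulting family along the second, and so on. The total loss is at most $(s(s+2)+s(5s+1))\eps\rho\le7s^2\eps\rho$. Within a final family, the corners differ by at most $\lambda$ in each coordinate. By~\eqref{eq:width}, its width is at most $\eps^2r+s\lambda\le r/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
A single block has defect zero, and a separated family with at least two blocks has width larger than $\Lambda(2)\ge2M$. For the latter, Lemma~\ref{lem:halve} and induction on the width give
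\begin{equation}\label{eq:levels}
\df(\cF)\le7s^2\eps\log_2\bigl(h(\cF)/M\bigr)\rho(\cF).
\end{equation}

It remains to reduce to families of small width. Let $R=(s+1)k\Lambda(k)$. Suppose that, for some $i$, two consecutive values of the $c_{B,i}$ differ by more than $R$. Let $t$ be the larger one, and let $\cG$ consist of the blocks with $c_{B,i}<t$. Take $c$ as in the previous proof. Lemma~\ref{lem:count} applies to $\cG$ with some $\eta<1/k$, so $W_\cG\cap\cP(c)=0$. By~\eqref{eq:defect}, we have $\df(\cF)=\df(\cG)+\df(\cF\setminus\cG)$, and we conclude by induction on the number of blocks.

If there is no such $i$, then~\eqref{eq:width} gives $h(\cF)\le\Lambda(k)+s(k-1)R\le2s^2k^4M$. The claim now follows from~\eqref{eq:levels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
With $L=2+\ln k$, choose
\[\eps=\frac1{28s^2\log_2(2s^2k^4)},\qquad\delta=\sqrt{\frac{\ln L}{L}}.\]
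Then $M\ge s$, and both $\ln M=4\ln\frac1\eps+\frac2\delta\ln\frac1{\delta\eps^3}$ and $\delta\ln k$ are $O_s(\sqrt{L\ln L})$. We fix $C_s$ so that $\Gamma_s(k)\ge8Mk^\delta$ for all $k\ge1$. In particular, $n\Gamma_s(k)\ge8\Lambda(n)$ for $1\le n\le k$.

Consider the partitions of $\{1,\dots,k\}$ into sets $B$ with $h_B\le\Lambda(|B|)$. The partition into singletons is one of them. Let $\cF$ be one with the fewest sets. No subfamily can be merged, so $\cF$ is separated.

We identify a polynomial in $Z_1,Z_2$ with its matrix of coefficients, and view the columns as polynomials in $Z_1$. The matrix $T_B=\sum_{j\in B}a_jf_j(Z_1)f_j(Z_2)$ is symmetric. We take its column space for $W_B$, and write $\rho=\rho(\cF)$. Since $T\ne0$, we have $\rho>0$. By Proposition~\ref{prop:defect}, $\dim W_\cF\ge3\rho/4$.

The row space of $T_B$ is also $W_B$. Hence $T_B=G_BH_B^{\mathsf T}$, where the columns of $G_B$ and those of $H_B$ are two bases of $W_B$. Putting these matrices side by side gives $T=GH^{\mathsf T}$, where $G$ and $H$ both have $\rho$ columns and column space $W_\cF$. Sylvester's rank inequality gives
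\begin{equation}\label{eq:rank}
\rank T\ge2\dim W_\cF-\rho\ge\rho/2.
\end{equation}

Suppose now that $v>\alpha_{1,j}+(k+1-j)\Gamma_s(k)$ for all $j$, and let $c=(v,0,\dots,0)$. The columns of $T$ lie in $W_\cF\cap\cP(c)$. Given $B\in\cF$, let $j$ be the least index with $\alpha_{1,j}=c_{B,1}$, and let $n=k+1-j$. The blocks $A$ with $d_A\le d_B$ contain only indices from $\{j,\dots,k\}$. Therefore
\[h_B+s\sum_{d_A\le d_B}|A|\le\Lambda(n)+sn\le2\Lambda(n)<\frac{v-\alpha_{1,j}}4=\frac{d_B}4.\]
By Lemma~\ref{lem:count}, $\rank T\le\rho/4$. This contradicts~\eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
Homogenize $\ell_1,\dots,\ell_4$ and $\ell_5=1$ into linear forms in three variables, and homogenize $P$ in degree $D$. The five forms are points of the dual plane, no three of them collinear. They therefore lie on an irreducible conic. Parametrizing this conic, we find coordinates $E_0,E_1,E_2$, distinct $p_1,\dots,p_5\in\KK$ and nonzero constants $\lambda_i$ such that
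\[\ell_i=\lambda_i(E_2-p_iE_1+p_i^2E_0).\]
The substitution $(E_0,E_1,E_2)=(1,Z_1+Z_2,Z_1Z_2)$ sends $\ell_i$ to $\lambda_i(Z_1-p_i)(Z_2-p_i)$. It is injective on forms of degree $D$, because $Z_1+Z_2$ and $Z_1Z_2$ are algebraically independent. So it sends $P$ to a nonzero polynomial $T$ as in Theorem~\ref{thm:sym}, with $s=5$ and $\alpha_{1,j}=\alpha_j$. This polynomial is divisible by $(Z_1-p_1)^{\val(P)}$.
\end{proof}

\begin{remark}
The hypothesis on the characteristic $p$ cannot be weakened to $p\ge D$, since $(1+X+Y)^p-1-Y^p=X^p$ has three terms on the left.
\end{remark}

\begin{remark}
Proposition~\ref{prop:defect} applies to the univariate terms of~\eqref{eq:old}, after a change of variable that moves the point at infinity. It limits the number of relations between the blocks, but it does not exclude a single one. The second variable is needed only for~\eqref{eq:rank}, and we know no substitute for that step in one variable.
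\end{remark}

We can now state the Gap Theorem.

\begin{theorem}[Gap Theorem]\label{thm:gap}
Let $P$ be as in Theorem~\ref{thm:val}, possibly zero, and let $\Delta\ge\Gamma(k)$. Let $n$ be the least index with $\alpha_{n+1}>\alpha_1+n\Delta$, or $n=k$ if there is none. Let $Q$ be the sum of the first $n$ terms of $P$. If $Q\ne0$, then $P\ne0$ and $\val(P)\le\alpha_1+n\Delta$. In particular, $P=0$ if and only if $Q=0$ and $P-Q=0$.
\end{theorem}

\begin{proof}
By the choice of $n$, we have $\alpha_j\le\alpha_1+(j-1)\Delta$ for $j\le n$. If $Q\ne0$, Theorem~\ref{thm:val} gives $\val(Q)\le\alpha_1+n\Delta$. Every term of $P-Q$ has larger valuation.
\end{proof}

If the terms of $P$ are linearly independent, it follows that $\val(P)\le\alpha_1+k\Gamma(k)$. A standard telescoping identity, of the kind called a Whitney polynomial in~\cite{LP12}, shows that the exponent of $k$ cannot be lowered.

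\begin{proposition}\label{prop:lower}
For odd $k$, over any field, some sum of $k$ linearly independent terms $a_jX^{\alpha_j}Y^{\beta_j}(1+X+Y)^{\gamma_j}$ with $\alpha_1=0$ has valuation $(k-1)/2$.
\end{proposition}

\begin{proof}
Let $k=2v+1$. Then
\[1+\sum_{i=0}^{v-1}(-X)^iY-\sum_{i=0}^{v-1}(-X)^i(1+X+Y)=(-X)^v.\]
The $k$ terms on the left span the same space as the $k$ monomials $1,X,\dots,X^v$ and $Y,XY,\dots,X^{v-1}Y$.
\end{proof}

\section{Algorithms}

We apply Theorem~\ref{thm:gap} to two kinds of factors $g\in\KK[X,Y,Z]$:
\begin{enumerate}
\item[(a)] linear polynomials with four nonzero terms;
\item[(b)] multilinear polynomials $\ell_4Z-\ell_3$, where $X,Y,\ell_3,\ell_4$ satisfy the hypothesis of Theorem~\ref{thm:val}.
\end{enumerate}
The algorithm is the splitting procedure of~\cite{CGKPS13,CGKPS21}, run with the new gap.

\begin{theorem}\label{thm:algo}
Let $F\in\KK[X,Y,Z]$ have $k\ge1$ terms, and let the characteristic of $\KK$ be zero or larger than $2\deg F$. In deterministic polynomial time, and from the exponents alone, one can partition $F$ into sums of terms $F_1,\dots,F_q$ with the following properties.
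\begin{enumerate}
\item[(i)] If $F_t$ has $k_t$ terms, it is a monomial times a polynomial of degree at most $2\Gamma(k)(k_t-1)$ in each variable.
\item[(ii)] For every $g$ of kind \textup{(a)} or \textup{(b)}, the multiplicity of $g$ in $F$ is the least of its multiplicities in the $F_t$.
\end{enumerate}
For kind \textup{(a)}, characteristic larger than $\deg F$ is enough.
\end{theorem}

\begin{proof}
Compute an integer $\Delta$ between $\Gamma(k)$ and $2\Gamma(k)$, and start with the single piece $F$. Sort the terms of a piece by their exponents $\alpha_1\le\alpha_2\le\cdots$ in one of the variables. If $\alpha_{n+1}>\alpha_1+n\Delta$ for some $n$, split the piece after its $n$-th term, for the least such $n$. Repeat until no piece can be split along any variable. There are fewer than $k$ splits, and the final pieces satisfy (i).

Let $g$ be of kind (b), and let $d=\deg_ZF$. The irreducible polynomial $g$ divides a piece $\sum_ja_jX^{\alpha_j}Y^{\beta_j}Z^{\gamma_j}$ if and only if
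\[\sum_ja_jX^{\alpha_j}Y^{\beta_j}\ell_3^{\gamma_j}\ell_4^{d-\gamma_j}=0.\]
These terms have degree at most $2\deg F$. For kind (a), write $g$ as a multiple of $Z-\ell_3$ and omit the power of $\ell_4$; the degree is then at most $\deg F$. After an affine change of coordinates, any of $X$, $Y$ and $\ell_3$ can play the role of $X$ in Theorem~\ref{thm:gap}. So $g$ divides a piece if and only if it divides both parts of a split. Consequently $g$ divides $F$ if and only if it divides every $F_t$, and this holds for any choice of the coefficients.

Let $E=Z\,\partial/\partial Z$. If $g$ has multiplicity $\mu$ in a polynomial, with $1\le\mu\le\deg F$, then it has multiplicity $\mu-1$ in its image under $E$. Indeed, $\mu\ne0$ in $\KK$ and $g$ does not divide $Eg$. The multiplicity of $g$ in $F$ is therefore the least $i$ such that $g\nmid E^iF$, and likewise for each $F_t$. Since $E$ changes only the coefficients, the previous paragraph applies to each $E^iF$ and proves (ii).
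\end{proof}

The search for these factors is thus reduced to dense polynomials with $k^{3+o(1)}$ coefficients in all, where quadratic gaps give $O(k^6)$. The gain is asymptotic, since the constant $C_5$ produced by the proof is large.

\section{Generalizations}

Six lines in the plane are in general not tangent to a conic, so the proof of Theorem~\ref{thm:val} stops at four affine forms. With more variables, more forms can be allowed.

\begin{theorem}\label{thm:general}
Let $c\ge1$ and $m\ge2c$. Let $\ell_1=X_1,\ell_2,\dots,\ell_{m+c}\in\KK[X_1,\dots,X_m]$ have degree one, and suppose that any $m+1$ of $1,\ell_1,\dots,\ell_{m+c}$ are linearly independent. Let
\[P=\sum_{j=1}^ka_j\prod_{i=1}^{m+c}\ell_i^{\alpha_{i,j}},\qquad\alpha_{1,1}\le\dots\le\alpha_{1,k}.\]
Suppose that the characteristic of $\KK$ is zero or larger than $D=\max_j\sum_i\alpha_{i,j}$. If $P\ne0$, then its valuation in $X_1$ is at most
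\[\max_j\bigl(\alpha_{1,j}+(k+1-j)\Gamma_{2c+2}(k)\bigr).\]
\end{theorem}

The bound depends neither on $m$ nor on the coefficients of the forms. To prove it, we find through a general point a plane on which the terms have the shape required by Theorem~\ref{thm:sym}.

\begin{proof}
The claim is trivial for $D\le1$, so we may assume that the characteristic is not $2$. Homogenize $\ell_0=1,\ell_1,\dots,\ell_{m+c}$. These forms embed $\KK^{m+1}$ as a subspace $H$ of $\KK^{m+c+1}$, on which any $m+1$ coordinates form a coordinate system. After homogenization in degree $D$, the polynomial $P$ is a nonzero function $\widehat P$ on $H$. Below, products and quotients of vectors are taken coordinate by coordinate.

For a set $I$ of at least $c$ indices, let $H_I$ be the space of the vectors of $H$ supported in $I$. It has dimension $|I|-c$, and any $|I|-c$ coordinates from $I$ form a coordinate system on it. Fix a set $J$ of $2c+1$ indices containing $1$. We claim that the rational map
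\[\phi:H_J\times H_J\dashrightarrow\KK^J,\qquad(y,y')\mapsto y^2/y',\]
is dominant. Up to multiplication by $y/y'^2$, its differential is the linear map
\begin{equation}\label{eq:differential}
(a,b)\mapsto2ay'-by,\qquad a,b\in H_J.
\end{equation}
Surjectivity of~\eqref{eq:differential} is an open condition on $(y,y')\in H_J\times H_J$, so one example suffices. Write $J=I\cup I'$ with $|I|=|I'|=c+1$, and let $y$ and $y'$ span the lines $H_I$ and $H_{I'}$. Their supports are exactly $I$ and $I'$. Hence $yH_J=\KK^I$ and $y'H_J=\KK^{I'}$, and~\eqref{eq:differential} is onto. This proves the claim.

Any two coordinates from $J$ are independent on $H_J$. So on a nonempty open set $\Omega$ of pairs $(y,y')$, the ratios $q_i=y'_i/y_i$, for $i\in J$, are defined, nonzero and pairwise distinct. By the claim, $\phi(\Omega)$ contains a nonempty open subset of $\KK^J$. The projection $H\to\KK^J$ is onto, because $|J|\le m+1$. We can therefore choose $x\in H$ and $(y,y')\in\Omega$ such that $\widehat P(x)\ne0$ and $x_i=y_i^2/y'_i$ for $i\in J$.

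Put $q_i=0$ for $i\notin J$. The vector $Z_1Z_2\,x+(Z_1+Z_2)y+y'$ lies in $H$, and its $i$-th coordinate is $x_i(Z_1+q_i)(Z_2+q_i)$. Evaluating $\widehat P$ at this vector gives a polynomial $T$ as in Theorem~\ref{thm:sym}, for the $2c+2$ points $0$ and $-q_i$, $i\in J$. The exponent of the $j$-th term at $p_1=-q_1$ is $\alpha_{1,j}$. The coefficient of $(Z_1Z_2)^D$ in $T$ is $\widehat P(x)$, so $T\ne0$. If $X_1^v$ divides $P$, then $(Z_1-p_1)^v$ divides $T$, and Theorem~\ref{thm:sym} gives the bound.
\end{proof}

\end{document}
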